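# The sharp endpoint weak Harnack inequality for nonlocal $p$-Laplace equations without scaling conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tian proved an endpoint weak Harnack inequality for kernels of nearly critical order and $1<p<n$, and showed that it is sharp for one logarithmic family. We prove an endpoint inequality for every $1<p<\infty$ and every symmetric measurable kernel comparable to a radially nonincreasing one. The dependence on the kernel is explicit, and the remaining constants depend only on $n$, $p$ and the ellipticity. For every doubling kernel we prove a matching lower bound, up to the constant in one exponential term. This characterizes the doubling kernels for which a scale-invariant weak Harnack inequality holds. It also gives a scale-invariant Harnack inequality for nonlinear equations of order zero with measurable coefficients.

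## 1. Introduction

### 1.1 Setting

Let $n\ge1$ and $1<p<\infty$. Let $j:(0,\infty)\to[0,\infty)$ be nonincreasing and not identically zero, and let $K$ be symmetric and measurable. Our only standing assumption is
$$\int_{\mathbb R^n}\min\{1,|z|^p\}\,j(|z|)\,dz<\infty,\qquad \Lambda^{-1}j(|x-y|)\le K(x,y)\le\Lambda j(|x-y|).\tag{1.1}$$
Write $J(t)=|t|^{p-2}t$, $\delta f=f(x)-f(y)$, $d\nu=K\,dx\,dy$, and
$$\mathcal E(u,\zeta)=\tfrac12\iint J(\delta u)\,\delta\zeta\,d\nu,\qquad \mathcal E(u)=\mathcal E(u,u).$$

For a ball $B$, let $V(B)$ be the set of measurable $u$ on $\mathbb R^n$ with $u\in L^p(B)$ and $\iint_{B\times\mathbb R^n}|\delta u|^pd\nu<\infty$. Let $V_0(B)$ consist of those vanishing outside $B$. A function $u\in V(B)$ is a *supersolution* in $B$ if $\mathcal E(u,\zeta)\ge0$ for all $0\le\zeta\in V_0(B)$. Subsolutions and solutions are defined accordingly. Put
$$\operatorname{cap}(E,B)=\inf\{\mathcal E(f):f\in V_0(B),\ f\ge1\text{ a.e. on }E\}.$$

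Infima and suprema of solutions are essential, and $\langle f\rangle_E$ is the mean of $f$ over $E$. The normalized rearrangement is
$$u_B^*(t)=\inf\{k\ge0:|B\cap\{|u|>k\}|\le t|B|\}.$$

The kernel enters through the $p$-analogues of Pruitt's functions [Pr],
$$A(r)=r^{-p}\int_{|z|<r}|z|^pj(|z|)\,dz,\qquad L(r)=\int_{|z|>r}j(|z|)\,dz,\qquad h=A+L,$$
and through
$$N(r)=\Big(\frac{h(r)}{A(r)}\Big)^{1/p},\qquad \sigma(r)=\frac{r^nj(3r)}{h(r)},\qquad \theta_\kappa(r)=\sigma(r)+e^{-\kappa N(r)},$$
$$W(\rho,r)=\int_\rho^{2r}\Big(\frac{r^nh(r)}{s^nh(s)}\Big)^{\frac1{p-1}}\frac{ds}s\qquad(0<\rho\le r).$$

### 1.2 Known results

For $j(s)=s^{-n-\alpha}$, the Harnack inequality and the subcritical weak Harnack inequality are due to Di Castro, Kuusi and Palatucci [DKP1]; see also Cozzi [Co]. Ok and Song [OS] extended them to doubling $j$ for which $s^{n+\alpha}j(s)$ is almost decreasing for some $\alpha>0$.

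Liu and Tian [LT] reached the endpoint for a subclass of these kernels. They take $1<p<n$ and $j(s)=\phi(s)s^{-n-p}$, where $\phi$ is almost increasing and $s^{-\varepsilon}\phi(s)$ is almost decreasing for every $\varepsilon>0$. With $q_{\rm H}=n(p-1)/(n-p)$ and $\Phi(s)=s^ph(s)/|\mathbb S^{n-1}|$, they prove
$$t^{1/q_{\rm H}}\Big(\frac{\Phi(rt^{1/n})}{\Phi(r)}\Big)^{\frac1{p-1}}u^*_{B_r}(t)\le C(n,p,\phi,\Lambda)\Big(\inf_{B_r}u+\text{tail of }u_-\Big).\tag{1.2}$$
They prove sharpness for $\phi_\gamma(s)=(\log\frac e{s\wedge1})^{-\gamma}$, $\gamma>1$.

Without scaling conditions, the closest results we know concern linear translation-invariant operators.

- For $p=2$, $K=j(|x-y|)$ and $n\ge3$, Grzywny and Kwaśnicki [GK] bound hitting probabilities of balls. Their lower bound has a factor of the type $\sigma$ and their upper bound has the factor $N^{-2}$. They note that neither is sharp in general.
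- The same paper proves the Harnack inequality for a class of Lévy processes that includes order zero.
- For the logarithmic Laplacian, a Harnack inequality is proved in [BRSS], and a scale-invariant one by Sen [Se].

Continuity results for weakly singular kernels are in [KM, JKW].

### 1.3 New results

**Theorem 1.** There are $C,\kappa_1>0$, depending only on $n,p,\Lambda$, with the following property. Let $u$ be a supersolution in $B_{2r}$ with $u\ge0$ in $B_{2r}$, and put
$$\mathcal U=\inf_{B_r}u+\Big(\frac1{h(r)}\sup_{x\in B_{3r/2}}\int u_-(y)^{p-1}j(|x-y|)\,dy\Big)^{\frac1{p-1}}.$$
Then for all $0<t\le1$ and $k>0$,
$$u^*_{B_r}(t)^{p-1}\le\frac1t\int_0^tu^*_{B_r}(s)^{p-1}ds\le \frac{C}{\theta_{\kappa_1}(r)}\,W(rt^{1/n},r)^{p-1}\,\mathcal U^{p-1},\tag{a}$$
$$k^{p-1}\operatorname{cap}(B_r\cap\{u>k\},B_{2r})\le \frac{C}{\theta_{\kappa_1}(r)}\,r^nh(r)\,\mathcal U^{p-1},\tag{b}$$
$$\int u_+(y)^{p-1}j(|y|+2r)\,dy\le Ch(r)\,\mathcal U^{p-1}.\tag{c}$$

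The other results assume local doubling: for some $D\ge2$,
$$j(s)\le Dj(2s)\qquad\text{for }0<s\le2r.\tag{D}$$
Let $\mathcal H(r,t)$ be the supremum of $u^*_{B_r}(t)/\inf_{B_r}u$ over all supersolutions in $B_{2r}$ with $u\ge0$ in $\mathbb R^n$ and $\inf_{B_r}u>0$.

**Theorem 2 (sharpness for every kernel).** Assume (D). There are $c,C,\kappa_2>0$, depending only on $n,p,\Lambda,D$, with the following property. For each $0<\rho\le r/2$ there is a supersolution $w$ in $B_{4r}$ with $0\le w\le1$, $w=1$ on $B_\rho$, and
$$\inf_{B_r}w\le C\,\theta_{\kappa_2}(r)^{\frac1{p-1}}\,W(\rho,r)^{-1}.\tag{1.3}$$
Consequently, for $0<t<2^{-n}$,
$$c\,\frac{W(rt^{1/n},r)}{\theta_{\kappa_2}(r)^{1/(p-1)}}\le\mathcal H(r,t)\le C\,\frac{W(rt^{1/n},r)}{\theta_{\kappa_1}(r)^{1/(p-1)}}.\tag{1.4}$$

As in Gaussian heat kernel bounds, the constants in the two exponentials may differ. The two sides of (1.4) are comparable if $L(r)\lesssim A(r)$ or $A(r)\lesssim r^nj(r)$.

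**Corollary 3.** Assume (D) for all $r\le r_0$. The following are equivalent.

1. There are $q,C>0$ such that $\langle u^q\rangle_{B_r}^{1/q}\le C\inf_{B_r}u$ for all $r\le r_0$ and all globally nonnegative supersolutions in $B_{2r}$.
2. $\sup_{r\le r_0}L(r)/A(r)<\infty$.

**Theorem 4.** Assume (D). There are $C,\kappa>0$, depending only on $n,p,\Lambda,D$, such that the following hold.

(i) Every subsolution $u$ in $B_r$ satisfies
$$\sup_{B_{r/2}}u_+^{p-1}\le Ce^{-\kappa N(r)}\langle u_+^{p-1}\rangle_{B_r}+\frac C{h(r)}\sup_{x\in B_r}\int u_+(y)^{p-1}j(\max\{r,|x-y|\})\,dy.$$

(ii) Suppose also that $j(s)\le Dj(s+r)$ for $s\ge r$, and that either $L(r)\le DA(r)$ or $A(r)\le Dr^nj(r)$. Then every solution in $B_{2r}$ that is nonnegative in $B_{2r}$ satisfies $\sup_{B_{r/2}}u\le C\,\mathcal U$.

### 1.4 Special cases

**The inequality of Liu and Tian.** Since $\Phi$ is nondecreasing and doubling, for $p<n$ and every $j$ we have
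$$W(rt^{1/n},r)\asymp t^{-1/q_{\rm H}}\big(\Phi(r)/\Phi(rt^{1/n})\big)^{1/(p-1)}.$$
So (1.2) holds, with right side $C\,\mathcal U$, whenever $L\lesssim A$. For doubling kernels this condition is also necessary, by Theorem 2.

The kernels of [OS] and [LT] are comparable to nonincreasing ones and satisfy $L(r)\lesssim r^nj(r)\lesssim A(r)$. Our tail is bounded by theirs, by doubling and because $|x-y|\ge|y|/4$ in it. Thus Theorem 1 contains the main theorem of [LT] and supplies the sharp endpoint for the whole class of [OS].

**The logarithmic kernel with $p=n$.** For $\phi_\gamma$ and $r\le1/2$,
$$\mathcal H(r,t)\asymp\log\frac et\,\Big(1+\frac{\log(e/t)}{\log(e/r)}\Big)^{\frac{\gamma-1}{n-1}}.$$
The optimal exponential class is therefore $\exp L^{(n-1)/(n+\gamma-2)}$.

**Fractional kernels.** For $j(s)=s^{-n-\alpha}$, uniformly in $0<\alpha<p$,
$$\mathcal H(r,t)\asymp\alpha^{-\frac1{p-1}}\int_{t^{1/n}}^2s^{\frac{\alpha-n}{p-1}}\frac{ds}s.$$

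**Order zero.** For $j(s)=s^{-n}\mathbf 1_{s<1}$ and $r\le1/8$,
$$\mathcal H(r,t)^{p-1}\asymp\frac{\log^2(1/r)}{t\log(1/(rt))}.$$
The same holds for $j(s)=s^{-n}e^{-s}$. For the latter kernel, Theorem 4(ii) gives a Harnack inequality that is uniform in small $r$, although the weak Harnack inequality is not uniform.

**The exponential term is needed.** Take $j(s)=\varepsilon(s^{-n-p+\varepsilon}+Ms^{-n-\varepsilon})$. Then (D) holds with $D=2^{n+p}$. As $\varepsilon\to0$, we have $\sigma(1)\to0$ and $N(1)^p\to1+M$.

### 1.5 Method

Under (1.1) the energy space need not embed in any $L^q_{\rm loc}$ with $q>p$, so the usual iterations are unavailable. Three ingredients replace them: a De Giorgi iteration that uses all earlier levels at each step (Lemma 7), a flux estimate (Lemma 9), and a choice of scale for chaining (Proposition 12).

Several ideas are borrowed. The extra positive term in the Caccioppoli inequality was exploited in [CCV, Co]. The logarithmic estimate follows [DKP2]. The subdivision in Lemma 5 is in the spirit of [BBM], and truncation between levels is Maz'ya's method. Truncation energies that are linear in the height are classical in nonlinear potential theory. They are used in [LT], as are obstacle extremals. Section 6 is an Agmon-type decay argument.

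In Sections 2–5, all constants depend only on $n,p,\Lambda$.

## 2. Preliminaries

Put $\omega_\ell=\omega_\ell(x,y)=\min\{1,|x-y|/\ell\}$, so that $h(\ell)=\int\omega_\ell^p\,j(|x-y|)\,dy$.

The functions $h(s)$ and $s^{-n}A(s)=\int_{B_1}|z|^pj(s|z|)\,dz$ are nonincreasing, while $s^ph(s)$ and $s^pA(s)$ are nondecreasing. Hence $A,h,N$ change by bounded factors when $s$ is doubled. Also
$$s^nj(s)\le CA(s),\qquad \sigma\le CN^{-p},\tag{2.1}$$
$$h(r)\le(s/r)^ph(s)+L(s)\qquad(s\le r).\tag{2.2}$$

Let $|F|\le|B_\rho|$ and $\rho\le\ell$. Since $j$ is nonincreasing,
$$\int_{B_\ell(x)\setminus F}j(|x-y|)\,dy\ge\int_{\rho<|z|<\ell}j(|z|)\,dz,\tag{2.3}$$
and $\ell=\infty$ is allowed here. Moreover,
$$\int_F\omega_\ell^p\,j(|x-y|)\,dy\le C(\rho/\ell)^{1/2}h(\rho).\tag{2.4}$$
To see this, split at $|x-y|=s:=\sqrt{\rho\ell}$. The integral is at most
$$(s/\ell)^pA(s)+|B_\rho|j(s)\le C\big[(s/\ell)^p+(\rho/s)^n\big]h(\rho).$$

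The *cutoff for $(s,s')$* is the radial piecewise linear function $\eta$ equal to $1$ on $B_s$ and $0$ outside $B_{s'}$. It satisfies $|\delta\eta|\le\omega_{s'-s}$ and $\mathcal E(\eta)\le C(s')^nh(s'-s)$. If $f\in V(B_{s'})$ and $\psi$ is Lipschitz, then $\eta\psi(f)$ and $\eta^p\psi(f)$ belong to $V_0(B_{s'})$. This follows from $|\delta(\eta\psi(f))|\le|\psi(f(x))||\delta\eta|+|\delta\psi(f)|$.

**Lemma 5.** For a ball $B$ of radius $r$,
$$r^{-n}A(r)\iint_{B\times B}|\delta f|^pdx\,dy\le C\iint_{B\times B}|\delta f|^pd\nu.\tag{2.5}$$
If $|\{f\ne0\}|\le|B_\rho|$, then
$$h(\rho)\int|f|^p\le C\mathcal E(f).\tag{2.6}$$

*Proof.* Let $0<s\le r$, $M=\lceil2r/s\rceil$ and $x_i=x+\frac iM(y-x)$. Then $|\delta f|^p\le M^{p-1}\sum_{i<M}|f(x_i)-f(x_{i+1})|^p$. Each map $(x,y)\mapsto(x_i,x_{i+1})$ has Jacobian $M^{-n}$. Hence
$$s^{n+p}\iint_{B\times B}|\delta f|^pdx\,dy\le(3r)^{n+p}\iint_{B\times B,\ |x-y|<s}|\delta f|^pdx\,dy.$$
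Take $s=s(t)$ to be the radius of $\{z\in B_r:j(|z|)>t\}$ and integrate over $t>0$. Since $\int_0^\infty s(t)^{n+p}dt=c\,r^pA(r)$, we get (2.5).

For (2.6), note that $f$ vanishes on at least half of every ball of radius $2\rho$. Apply (2.5) to these balls and integrate over their centres. This gives $A(2\rho)\int|f|^p\le C\mathcal E(f)$. The pairs with $f(y)=0$ and (2.3) give $L(\rho)\int|f|^p\le\Lambda\mathcal E(f)$. ∎

In particular, $V_0(B)$ is a reflexive Banach space with the strictly convex norm $\mathcal E^{1/p}$. So the obstacle problems below have unique minimizers.

For a constant $g\ge0$, write $f\in S_g(B)$ if $f\in V(B)$ and $\mathcal E(f,\zeta)\le g\int\zeta$ for all $0\le\zeta\in V_0(B)$ that vanish on $\{f\le0\}$.

**Lemma 6.** Let $f\in S_g(B)$, $k\ge0$ and $w=(f-k)_+$. Let $\eta$ be a cutoff vanishing outside $B$, and let $\{w\eta>0\}\subset G\subset\{w>0\}$. Put
$$P(x)=\int(k-f(y))_+^{p-1}K\,dy,\qquad R(x)=\int_{G^c}w(y)^{p-1}K\,dy.$$
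Then $\int w\eta^pP<\infty$, and
$$c\,\mathcal E(w\eta)\le C\iint_{G\times G}w(x)^p|\delta\eta|^pd\nu+\int w\eta^p\,\big(g+2R-\tfrac12P\big)\,dx.\tag{2.7}$$

*Proof.* Test with $\zeta=w\eta^p$. Finiteness follows from $(k-f(y))_+^{p-1}\zeta(x)\le|\delta f|^{p-1}|\delta\zeta|$.

On $G\times G$ we have $\delta f=\delta w$. Suppose $\eta(x)\ge\eta(y)$, and write $\delta\zeta=\eta(x)^p\delta w+w(y)\delta(\eta^p)$. Young's inequality gives
$$J(\delta w)\delta\zeta\ge\tfrac12\eta(x)^p|\delta w|^p-Cw(y)^p|\delta\eta|^p\ge c|\delta(w\eta)|^p-Cw(y)^p|\delta\eta|^p.$$
The other case is symmetric.

For $x\in G$ and $y\notin G$ we have $\zeta(y)=0$. Considering $f(y)\le k$ and $f(y)>k$ separately gives
$$J(\delta f)\ge2^{-p}w(x)^{p-1}+\tfrac12(k-f(y))_+^{p-1}-2w(y)^{p-1}.$$
Multiply by $\zeta(x)$, integrate, and add the two contributions. ∎

The first error term in (2.7) has *both* variables in $G$. This lets us use (2.4).

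## 3. A De Giorgi lemma without a Sobolev inequality

**Lemma 7.** There is $\varepsilon_0>0$ with the following property. Let $f\in S_g(B_r)$, $b>0$ and $O(x)=\int_{B_r^c}f_+(y)^{p-1}K\,dy$. Suppose that $\langle f_+^p\rangle_{B_r}\le\varepsilon_0b^p$ and
$$g+3O(x)\le\varepsilon_0b^{p-1}h(r)+\tfrac14\int f_-(y)^{p-1}K\,dy\qquad\text{for a.e. }x\in B_{3r/4}.\tag{3.1}$$
Then $f\le b$ on $B_{r/2}$.

*Proof.* We may take $b=1$. For a small $\tau\le1/4$, set
$$\ell_i=4^{-i}r/8,\qquad r_i=r/2+4\ell_i,\qquad \rho_i=\tau4^{-ip}\ell_i,\qquad k_i=1-2^{-i}.$$
We prove by induction that
$$Y_i:=\int_{B_{r_i}}(f-k_i)_+^p\le2^{-(i+2)p}|B_{\rho_i}|.\tag{3.2}$$
Letting $i\to\infty$ then proves the lemma. The case $i=0$ holds if $\varepsilon_0$ is small in terms of $\tau$.

Assume (3.2) for all indices $l\le i$. Then the sets $F_l=B_{r_l}\cap\{f>k_l+2^{-l-2}\}$ satisfy $|F_l|\le|B_{\rho_l}|$. Use Lemma 6 with $k=k_{i+1}$, with $G=B_{r_i}\cap\{w>0\}\subset F_i$, and with the cutoff for $(r_{i+1},r_{i+1}+\ell_i)$. By Hölder's inequality,
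$$\int_{B_{r_l}}w^q\le Y_l^{q/p}|F_l|^{1-q/p}\le|B_{\rho_l}|\qquad(0<q\le p,\ l\le i).\tag{3.3}$$

Fix $x$ with $w\eta(x)>0$ at which $P(x)<\infty$ and (3.1) holds. Then $|x|<r/2+2\ell_i$, so $B_{\ell_l}(x)\subset B_{r_l}$ for $l\le i$. On $B_{r_l}\setminus F_l$ we have $k-f\ge2^{-l-2}$. Put $\mu_l=\int_{\rho_l<|z|<\ell_l}j(|z|)\,dz$. Since $\rho_l\le\ell_l/4$, and by (2.3),
$$c\,\ell_l^nj(\ell_l/2)\le\mu_l\le C2^{lp}P(x)\qquad(l\le i).\tag{3.4}$$

*The term $P$ absorbs the interior tail.* If $l<i$ and $y\in B_{r_l}\setminus B_{r_{l+1}}$, then $|x-y|\ge\ell_l/2$. By (3.3) and (3.4),
$$R\le O+\Lambda\sum_{l<i}j(\ell_l/2)|B_{\rho_l}|\le O+C\sum_{l<i}(\rho_l/\ell_l)^n2^{lp}P\le O+C\tau P.\tag{3.5}$$

*The terms $P$ and $O$ absorb most of $h(r)$.* Since $k\ge1/2$, we have $(k-f)_+^{p-1}+f_+^{p-1}\ge4^{1-p}$. Therefore
$$L(\ell_0)\le\int_{B_r^c}j(|x-y|)\,dy+|B_r|j(\ell_0)\le C(P+O).$$
The intervals $(\rho_l,\ell_l]$, $l\le i$, cover $(\rho_i,\ell_0]$. So (3.4) gives
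$$h(r)\le L(\ell_0)+\sum_{l\le i}4^{-lp}\mu_l+(\rho_i/r)^ph(\rho_i)\le C(P+O)+(\rho_i/r)^ph(\rho_i).\tag{3.6}$$

The constants in (3.5) and (3.6) do not depend on $i$ or $\tau$. Also $P\ge\int f_-^{p-1}K\,dy$. For small $\tau$ and $\varepsilon_0$, (3.1) therefore yields
$$g+2R-\tfrac12P\le\varepsilon_0h(r)-O-\tfrac18P\le(\rho_i/r)^ph(\rho_i).$$
Insert this in (2.7), and use (2.6), (2.4) and (3.3). The factor $h(\rho_i)$ cancels:
$$Y_{i+1}\le\frac{C\mathcal E(w\eta)}{h(\rho_i)}\le C\big[(\rho_i/\ell_i)^{1/2}+(\rho_i/r)^p\big]|B_{\rho_i}|\le C\tau^{1/2}2^{-ip}|B_{\rho_{i+1}}|.$$
For small $\tau$, this is (3.2) for $i+1$. ∎

Put $\lambda_0=4^p\Lambda$. For $\lambda\ge0$, call $v\in V(B)$ a *$\lambda$-supersolution* in $B$ if $v\ge0$ on $\mathbb R^n$ and
$$Q(v,\zeta):=\mathcal E(v,\zeta)+\lambda\int J(v)\zeta\ge0\qquad\text{for all }0\le\zeta\in V_0(B).$$
In that case, for every $k>0$, we have $k-v\in S_g(B)$ with $g=\lambda k^{p-1}$.

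**Lemma 8.** If $v$ is a $\lambda$-supersolution in $B_{2s}$ and $\lambda\le\lambda_0h(s)$, then
$$\int v(y)^{p-1}j(|y|+2s)\,dy\le Ch(s)\inf_{B_{s/2}}v^{p-1}.$$

*Proof.* Let $I>0$ be any finite number not exceeding the left side. For small $\varepsilon$, define $k$ by $k^{p-1}h(s)=\varepsilon I$, and put $f=k-v$. Since $\int j(|y|+2s)\,dy\le L(2s)\le h(s)$, for $x\in B_{2s}$ we have
$$\int f_-^{p-1}K\,dy\ge\Lambda^{-1}\big(2^{1-p}I-k^{p-1}h(s)\big)\ge cI.$$
Apply Lemma 6 at level $0$, with $G=\{f>0\}$ and the cutoff for $(s,2s)$. Here $R=0$ and $f_+\le k$, so
$$cI\int_{B_s}f_+\le Ck^ps^nh(s)=C\varepsilon kIs^n.$$
Thus $\langle f_+^p\rangle_{B_s}\le C\varepsilon k^p$. For the ball $B_s$, the left side of (3.1) is at most $k^{p-1}(\lambda+3\Lambda L(s/4))\le C\varepsilon I$. For small $\varepsilon$, Lemma 7 applies with $b=k/2$ and gives $v\ge k/2$ on $B_{s/2}$. ∎

## 4. Potentials

Let $0\le w\in V_0(B)$ for some ball $B$, and put $w_{k,d}=\min\{(w-k)_+,d\}$. We say that $w$ has *flux at most $m$* if
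$$\mathcal E(w,w_{k,d})\le md\qquad\text{for all }k\ge0,\ d>0.$$
The integrand is at least $|\delta w_{k,d}|^p\ge0$. This gives the first inequality below. Dividing by $d$ and letting $d\to0$ gives the second:
$$\mathcal E(w_{k,d})\le md,\qquad\iint_{w(y)\le k<w(x)}|\delta w|^{p-1}d\nu\le m.\tag{4.1}$$
Let $k(\rho)=\inf\{k\ge0:|\{w>k\}|\le|B_\rho|\}$. Then $|\{w>k(\rho)\}|\le|B_\rho|\le|\{w\ge k(\rho)\}|$.

**Lemma 9.** If $w$ has flux at most $m$, then for all $\rho>0$,
$$\rho^nh(\rho)\,\big(k(\rho/2)-k(\rho)\big)^{p-1}\le Cm,\tag{4.2}$$
$$h(\rho)\int(w-k(\rho))_+^{p-1}\le Cm.\tag{4.3}$$
If also $w\in V_0(B_{2r})$, then for every $\varepsilon>0$,
$$\iint|\delta w|^{p-1}\omega_r\,d\nu\le\varepsilon m+C_\varepsilon h(r)\int w^{p-1}.\tag{4.4}$$

*Proof.* Put $\rho_i=2^{-i}\rho$, $k_i=k(\rho_i)$, $d_i=k_{i+1}-k_i$ and $F_i=\{w>k_i\}$. If $d_0>0$, apply (2.6) and (4.1) to $w_{k_0,d_0}$. This gives $h(\rho)d_0^p|B_{\rho/2}|\le Cmd_0$, which is (4.2).

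For (4.3), fix $M\in\mathbb N$ and put $Z_i=\int(\min\{w,k_M\}-k_i)_+^{p-1}$ for $i\le M$. By (2.3) and the second inequality in (4.1), $L(\rho_i)Z_i\le\Lambda m$. From $(a+b)^{p-1}\le\frac32a^{p-1}+Cb^{p-1}$ we get $Z_i\le\frac32Z_{i+1}+Cd_i^{p-1}\rho_i^n$. Hence (2.2) and (4.2) give
$$h(\rho_i)Z_i\le\tfrac32\big(2^{-p}h(\rho_{i+1})+L(\rho_{i+1})\big)Z_{i+1}+Cm\le\tfrac34h(\rho_{i+1})Z_{i+1}+Cm.$$
Since $Z_M=0$, it follows that $h(\rho)Z_0\le Cm$. Let $M\to\infty$.

For (4.4), take $\rho=\tau r$ with $0<\tau<1$, and put $Z=\int w^{p-1}$. By symmetry it suffices to consider pairs with $w(y)<w(x)$. Up to a null set, they fall into four classes.

*Class 1: $w(x)\le k_0$.* Here $x\in B_{2r}$, and $k_0^{p-1}|B_\rho|\le Z$. By Hölder's inequality and (4.1), the contribution is at most
$$C(mk_0)^{1-1/p}(r^nh(r))^{1/p}\le Cm^{1-1/p}(\tau^{-n}h(r)Z)^{1/p}.$$

*Class 2: $w(y)\le k_0<w(x)$.* Split at $|x-y|=\tau r$. By (4.1), the contribution is at most $\tau m+\Lambda L(\tau r)Z\le\tau m+\Lambda\tau^{-p}h(r)Z$.

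*Class 3: $k_i<w(y)<w(x)\le k_{i+1}$.* Both points lie in $F_i$. By Hölder's inequality, (4.1), (2.4) and (4.2), the contribution is at most
$$C(md_i)^{1-1/p}\big(\rho_i^n(\rho_i/r)^{1/2}h(\rho_i)\big)^{1/p}\le C(\rho_i/r)^{1/(2p)}m.$$

*Class 4: $k_i<w(y)\le k_{i+1}<w(x)$.* Split at $|x-y|=s:=\sqrt{\rho_ir}$. By (4.1), (4.3) and $j(s)\le Cs^{-n}h(\rho_i)$, the contribution is at most
$$\frac srm+\Lambda j(s)|F_i|\int(w-k_i)_+^{p-1}\le C(\rho_i/r)^{1/2}m.$$

Sum over $i\ge0$, choose $\tau$ small, and apply Young's inequality to Class 1. ∎

**Lemma 10.** Let $v$ be a $\lambda$-supersolution in $B'=B_{5r/4}$, with $\lambda\le\lambda_0h(r)$. There is $w\in V_0(B')$ with $0\le w\le v$ and $w=v$ on $B_r$ such that, with $Z=\int w^{p-1}$,
$$k^{p-1}\operatorname{cap}(B_r\cap\{v>k\},B')\le Ch(r)Z\qquad(k>0),\tag{4.5}$$
$$\int_Fw^{p-1}\le C(\rho/r)^nW(\rho,r)^{p-1}Z\qquad(|F|\le|B_\rho|,\ \rho\le r).\tag{4.6}$$

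*Proof.* Let $\eta$ be the cutoff for $(r,5r/4)$. Let $w$ minimize $Q(f,f)$ among $f\in V_0(B')$ with $f\ge v$ on $B_r$. This class contains $\eta v$. By truncation and uniqueness, $w\ge0$. Moreover, $Q(w,\xi)\ge0$ whenever $w+\xi$ is admissible.

For $\zeta=(w-v)_+\in V_0(B')$, this gives $Q(w,\zeta)\le0\le Q(v,\zeta)$. Since $J$ is strictly increasing, $\delta\zeta=0$ $\nu$-a.e., and so $\zeta=0$ by (2.6). Hence $w\le v$.

Put $m=Q(w,\eta)\in[0,\infty)$. The choice $\xi=d\,\eta-w_{k,d}$ shows that $w$ has flux at most $m$. By (4.4),
$$m\le C\iint|\delta w|^{p-1}\omega_r\,d\nu+\lambda Z\le\tfrac12m+Ch(r)Z.$$
Thus $m\le Ch(r)Z$. Using $w_{0,k}/k$ as a competitor for the capacity gives (4.5).

Next, $k(s)=0$ for $s\ge5r/4$. Sum the increments bounded in (4.2) over the radii $2^i\rho$ to obtain
$$k(\rho)\le C\sum_{i\ge0:\ 2^i\rho<5r/4}\Big(\frac m{(2^i\rho)^nh(2^i\rho)}\Big)^{\frac1{p-1}}\le C\Big(\frac m{r^nh(r)}\Big)^{\frac1{p-1}}W(\rho,r).$$
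By (4.3), $\int_Fw^{p-1}\le C\rho^nk(\rho)^{p-1}+Cm/h(\rho)$. Since $W(\rho,r)^{p-1}\ge c\,r^nh(r)/(\rho^nh(\rho))$, (4.6) follows. ∎

## 5. Proof of Theorem 1

We first treat scales at which short jumps dominate.

**Lemma 11.** There is $\varepsilon_1\in(0,\frac12)$ such that, if $v$ is a $\lambda$-supersolution in $B_{4s}$ and $\lambda+L(\varepsilon_1s)\le\varepsilon_1h(s)$, then
$$\langle v^{p-1}\rangle_{B_s}\le C\inf_{B_s}v^{p-1}.$$

*Proof.* Take $w$ and $Z$ from Lemma 10 with $r=s$. Then $Z\ge\int_{B_s}v^{p-1}$, and we may assume $Z>0$.

By (2.2) and the monotonicity of $t^ph(t)$, we have $h(t)\ge\frac12(s/t)^ph(s)$ for $\varepsilon_1s\le t\le2s$. So for $\varepsilon_1\le\tau\le1$,
$$\tau^nW(\tau s,s)^{p-1}\le C\tau^n\Big(\int_\tau^2t^{\frac{p-n}{p-1}}\frac{dt}t\Big)^{p-1}\le C\tau^{1/2}.$$
Fix $\tau=\tau(n,p,\Lambda)$ so small that this bound and (4.6) give $\int_Fw^{p-1}\le Z/2$ whenever $|F|\le|B_{\tau s}|$. We require $\varepsilon_1\le\tau$.

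Let $k^{p-1}=Z/(4|B_{2s}|)$. Then $\int_{\{w>k\}}w^{p-1}\ge3Z/4$. Since $v\ge w$,
$$|B_{2s}\cap\{v>k\}|\ge|B_{\tau s}|.\tag{5.1}$$

We next derive a logarithmic estimate. Let $a>b>0$, $t=b/a$ and $\alpha,\beta\ge0$. Convexity gives
$$\alpha^p\le(\sqrt t)^{1-p}\beta^p+(1-\sqrt t)^{1-p}|\alpha-\beta|^p.$$
Therefore
$$\begin{aligned}(a-b)^{p-1}\Big(\frac{\alpha^p}{a^{p-1}}-\frac{\beta^p}{b^{p-1}}\Big)&\le2^{p-1}|\alpha-\beta|^p-\beta^p\big(t^{-\frac12}-t^{\frac12}\big)^{p-1}\big(t^{-\frac{p-1}2}-1\big)\\&\le2^{p-1}|\alpha-\beta|^p-\tfrac{p-1}2\beta^p|\log t|^p.\end{aligned}$$
Test the inequality for $v$ with $\eta^p(v+d)^{1-p}$, where $d>0$ and $\eta$ is the cutoff for $(2s,3s)$. We obtain
$$\iint_{B_{2s}\times B_{2s}}|\delta\log(v+d)|^pd\nu\le Cs^nh(s).$$
Since $A(s)\ge h(s)/2$, (2.5) and (5.1) give, for $d<k/2$,
$$|B_{2s}\cap\{v<d\}|\le Cs^n\big(\log\tfrac k{2d}\big)^{-p}.$$

Choose $d=ck$ so that $f=d-v$ satisfies $\langle f_+^p\rangle_{B_{2s}}\le\varepsilon_0(d/2)^p$. For the ball $B_{2s}$, the left side of (3.1) is at most
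$$d^{p-1}(\lambda+3\Lambda L(s/2))\le C\varepsilon_1d^{p-1}h(2s).$$
If $\varepsilon_1$ is small, Lemma 7 gives $v\ge d/2$ on $B_s$. ∎

**Proposition 12.** Let $v$ be a $\lambda$-supersolution in $B_{3r/2}$ with $\lambda=\lambda_0h(r)$, and let $B'=B_{5r/4}$. Then
$$\theta_{\kappa_1}(r)\,\langle v^{p-1}\rangle_{B'}\le C\inf_{B'}v^{p-1}.$$

*Proof.* Apply Lemma 8 with $s=r/8$ and arbitrary centre $z\in B'$. For $y\in B'$ we have $|y-z|+2s<3r$. This proves the estimate with $\sigma(r)$ in place of $\theta_{\kappa_1}(r)$. It remains to prove it with $e^{-\kappa_1N}$, where $N=N(r)$.

*Chaining.* Suppose that $\varrho\le r/16$, $H\ge1$, and
$$\langle v^{p-1}\rangle_{B_\varrho(z)}\le H\inf_{B_\varrho(z)}v^{p-1}\qquad\text{for all }z\in B'.\tag{5.2}$$
If $|z-z'|\le\varrho$, the two balls share a ball of radius $\varrho/2$. Hence
$$\inf_{B_\varrho(z)}v^{p-1}\le2^nH\inf_{B_\varrho(z')}v^{p-1}.$$
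Chain along segments and cover $B'$ by $C(r/\varrho)^n$ such balls. This gives
$$\langle v^{p-1}\rangle_{B'}\le C(2^nH)^{4r/\varrho}\inf_{B'}v^{p-1}.$$
So it suffices to obtain (5.2) with $(r/\varrho)\log(2^nH)\le CN$.

*Choice of scale.* Fix $\tau\le1/16$ with $\lambda_0+2\le\varepsilon_1(\tau^{-p}-1)$. Put $s=\tau r/N$ and $s'=\varepsilon_1s$, so that $r^pA(r)=\tau^{-p}s^ph(r)$.

*Case 1: some $t\in[s',r]$ satisfies $|\mathbb S^{n-1}|\,t^nj(t)\ge(s'/t)^{p+1}h(r)$.* We have $h(t)\le t^{-p}r^pA(r)+L(r)\le Ch(r)$. Lemma 8 at radius $t/8$ then gives (5.2) with $\varrho=t/16$ and $H=C(t/s')^{p+1}$. Since $\log(2^nH)\le Ct/s'$,
$$(r/\varrho)\log(2^nH)\le Cr/s'\le CN.$$

*Case 2: there is no such $t$.* Integration in polar coordinates gives
$$L(s')\le2h(r),\qquad\int_{s'<|z|<r}|z|^pj(|z|)\,dz\le s^ph(r).$$
Hence $h(s)\ge A(s)\ge(\tau^{-p}-1)h(r)$, and so $\lambda+L(\varepsilon_1s)\le\varepsilon_1h(s)$. Lemma 11 gives (5.2) with $\varrho=s$ and $H=C$. Since $r/s=N/\tau$, this suffices. ∎

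*Proof of Theorem 1.* We may assume $\mathcal U<\infty$. Let $d$ be the tail term in $\mathcal U$, and put $v=u_++d$. Then $\inf_{B_r}v=\mathcal U$. For $0\le\zeta\in V_0(B_{3r/2})$,
$$\begin{aligned}\mathcal E(u,\zeta)-\mathcal E(v,\zeta)&\le\int\zeta(x)\int_{\{u<0\}}(u(x)+u_-(y))^{p-1}K\,dy\,dx\\&\le2^{p-1}\Lambda\int\zeta\,\big(L(r/2)u^{p-1}+h(r)d^{p-1}\big)\\&\le\lambda_0h(r)\int v^{p-1}\zeta.\end{aligned}$$
So $v$ is a $\lambda_0h(r)$-supersolution in $B_{3r/2}$.

By Proposition 12, the number $Z$ of Lemma 10 satisfies $Z\le Cr^n\mathcal U^{p-1}/\theta_{\kappa_1}(r)$. Now (4.5) gives (b). Taking the supremum in (4.6) over $F\subset B_r$ with $|F|=t|B_r|$ gives (a).

For (c), choose $z\in B_r$ with $\inf_{B_{r/16}(z)}v\le\mathcal U$, and apply Lemma 8 with centre $z$ and $s=r/8$. ∎

## 6. Proof of Theorem 4

From now on (D) holds, and constants may depend on $D$. With $\beta=\log_2D$, we have $j(s)\le D(t/s)^\beta j(t)$ for $0<s\le t\le4r$.

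Write $N=N(r)$, $\sigma=\sigma(r)$, and
$$I=\frac1{h(r)}\sup_{x\in B_r}\int u_+^{p-1}j(\max\{r,|x-y|\})\,dy,\qquad M=\langle u_+^{p-1}\rangle_{B_r}+I.$$
We may assume $I<\infty$. For $x\in B_r$ and $0<\ell\le r$,
$$\int_{|x-y|\ge\ell}u_+^{p-1}K\,dy\le C(r/\ell)^\beta h(r)I,\qquad\text{and}\qquad \sigma M\le CI.\tag{6.1}$$

**Step 1: local boundedness.** Let $r/2\le s<s'\le r$ and $\ell=s'-s$. Apply Lemma 7 on the balls $B_\ell(z)$, $z\in B_s$, using (6.1) and $h(\ell)\ge h(r)$. We get
$$S(s):=\sup_{B_s}u_+\le C\Big(\ell^{-n}\int_{B_{s'}}u_+^p\Big)^{1/p}+C\big((r/\ell)^\beta I\big)^{\frac1{p-1}}.\tag{6.2}$$
In particular, $S(15r/16)<\infty$. From $u_+^p\le S(s')u_+^{p-1}$ on $B_{s'}$ and Young's inequality,
$$S(s)\le\tfrac12S(s')+C\Big(\frac r{s'-s}\Big)^{\frac{n+\beta}{p-1}}M^{\frac1{p-1}}.$$
We use the standard iteration lemma [Gi, Lemma 6.1]. It says that if $S\ge0$ is bounded on $[s_0,s_1]$ and $S(s)\le\frac12S(s')+H(s'-s)^{-q}$ for all $s<s'$ in that interval, then $S(s_0)\le C_qH(s_1-s_0)^{-q}$. It gives
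$$\sup_{B_{7r/8}}u_+^{p-1}\le CM.\tag{6.3}$$
This proves (i) when $N$ is bounded. So we assume $N\ge N_0$ for a large constant $N_0\ge2$. In particular, $L(r)\ge h(r)/2$.

**Step 2: decay.** Let $i_0=\lceil2p/(p-1)\rceil$ and $a=r/(8i_0)$. Put
$$k^{p-1}=C_1I,\qquad w=(u-k)_+,\qquad Y(s)=\int_{B_s}w^p.$$
Let $\bar s\le7r/8$, $r/2\le s\le\bar s-a$ and $0<\ell\le a/2$. Use Lemma 6 with $G=B_{\bar s}\cap\{w>0\}$ and the cutoff for $(s-2\ell,s-\ell)$.

For $x\in B_s$, (6.1) gives $R(x)\le Ch(r)I$ and
$$P(x)\ge\int_{|x-y|>r}\big(2^{1-p}k^{p-1}-u_+^{p-1}\big)K\,dy\ge(cC_1-C)h(r)I.$$
Fix $C_1$ so large that $2R-\frac12P\le0$.

Next we bound $\int_G|\delta\eta|^pK\,dy$. For $x\in B_s$ it is at most $C(r/\ell)^pA(r)$. For $x\notin B_s$ it is at most $Cr^nj(\ell)\le C(r/\ell)^\beta\sigma h(r)$. So (2.6) and (2.7) give
$$Y(s-2\ell)\le C_2\Big(\frac r{\ell N}\Big)^pY(s)+C\Big(\frac r\ell\Big)^\beta\sigma\,Y(\bar s).$$
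Choose $\ell=r\max\{(2C_2)^{1/p}/N,\ \sigma^{1/(2\beta)}\}$. By (2.1), $\ell\le a/2$ if $N_0$ is large. Then
$$Y(s-2\ell)\le\tfrac12Y(s)+C\sigma^{1/2}Y(\bar s).$$
Iterate this $\lfloor a/(2\ell)\rfloor$ times, starting from $s=\bar s-a$. Since $\exp(-c\sigma^{-1/(2\beta)})\le C\sigma^{1/2}$, we obtain
$$Y(\bar s-2a)\le C\big(e^{-cN}+\sigma^{1/2}\big)Y(\bar s)\qquad(5r/8+2a\le\bar s\le7r/8).$$
Apply this $i_0$ times, starting from $\bar s=7r/8$, and use (6.3):
$$Y(5r/8)\le C\big(e^{-cN}+\sigma^{1/2}\big)^{i_0}\,r^nM^{\frac p{p-1}}\le Cr^n\big((e^{-\kappa N}+\sigma)M\big)^{\frac p{p-1}}.$$
Finally, apply (6.2) to $u-k$ with $s=r/2$ and $s'=5r/8$. This gives
$$\sup_{B_{r/2}}u_+^{p-1}\le C(e^{-\kappa N}+\sigma)M+CI.$$
Since $\sigma M\le CI$, part (i) follows.

**Step 3: the Harnack inequality.** For $x\in B_r$, the extra hypothesis on $j$ gives $j(\max\{r,|x-y|\})\le D^3j(|y|+2r)$. So $I\le C\,\mathcal U^{p-1}$ by Theorem 1(c). Theorem 1(a) with $t=1$ gives $\langle u^{p-1}\rangle_{B_r}\le C\,\mathcal U^{p-1}/\theta_{\kappa_1}(r)$.

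If $L(r)\le DA(r)$, then $N\le C$. If $A(r)\le Dr^nj(r)$, then $\sigma\ge cN^{-p}$. In both cases $e^{-\kappa N}\le C\theta_{\kappa_1}(r)$, and (ii) follows from (i). ∎

## 7. Sharpness

*Proof of Theorem 2.* We first show that
$$\operatorname{cap}(B_\rho,B_{2r})\le Cr^nh(r)\,W(\rho,r)^{1-p}.\tag{7.1}$$
Let $i\ge0$ range over the indices with $\rho_i:=2^i\rho\le r$. Let $\eta_i$ be the cutoff for $(\rho_i,2\rho_i)$, and put $f=\sum b_i\eta_i$, where $b_i\ge0$ and $\sum b_i=1$. Then $f$ is admissible for the capacity.

Fix $z\in\mathbb R^n$, and write $f=f_1+f_2$, where $f_1$ contains the terms with $\rho_i\ge|z|$. The gradients $\nabla\eta_i$ live on disjoint annuli, so
$$\|f_1(\cdot+z)-f_1\|_p^p\le C|z|^p\sum_{\rho_i\ge|z|}b_i^p\rho_i^{n-p}.$$
Hölder's inequality with geometric weights gives
$$f_2(x)^p\le C\sum_{\rho_i<|z|}b_i^p(\rho_i/|x|)^{1/2}\mathbf 1_{|x|<2\rho_i},$$
and so $\|f_2\|_p^p\le C\sum_{\rho_i<|z|}b_i^p\rho_i^n$. Integrating against $j(|z|)\,dz$, we obtain
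$$\mathcal E(f)\le C\sum b_i^p\rho_i^nh(\rho_i).$$
Choose $b_i$ proportional to $(\rho_i^nh(\rho_i))^{-1/(p-1)}$. The right side becomes $C\big(\sum_i(\rho_i^nh(\rho_i))^{-1/(p-1)}\big)^{1-p}$, which proves (7.1).

Now let $w$ minimize $\mathcal E$ among functions in $V_0(B_{4r})$ that are at least $1$ on $B_\rho$. Put $m=\mathcal E(w)\le\operatorname{cap}(B_\rho,B_{2r})$. By truncation, $0\le w\le1$ and $w=1$ on $B_\rho$.

We have $\mathcal E(w,\xi)\ge0$ for all $\xi\in V_0(B_{4r})$ with $\xi\ge0$ on $B_\rho$. Thus $w$ is a supersolution in $B_{4r}$, and a solution in every ball contained in $B_{4r}\setminus B_\rho$. The choice $\xi=d\,w-w_{k,d}$ shows that $w$ has flux at most $m$. By (4.3) at radius $4r$ and (7.1),
$$\int w^{p-1}\le Cm/h(r)\le Cr^nW(\rho,r)^{1-p}.$$

Take $|z|=3r/4$, and apply Theorem 4(i) to $w$ in $B_{r/4}(z)\subset B_r\setminus B_\rho$. Since $N(r/4)\ge N(r)/4$ and $j(r/4)\le Cj(3r)$,
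$$\inf_{B_r}w^{p-1}\le C\Big(r^{-n}e^{-\kappa N(r)/4}+\frac{j(3r)}{h(r)}\Big)\int w^{p-1}\le C\theta_{\kappa/4}(r)\,W(\rho,r)^{1-p}.$$
This is (1.3) with $\kappa_2=\kappa/4$.

Theorem 1 gives the upper bound in (1.4), and also shows that $\inf_{B_r}w>0$. If $rt^{1/n}<\rho\le r/2$, then $w^*_{B_r}(t)=1$. Letting $\rho\downarrow rt^{1/n}$ gives the lower bound. ∎

*Proof of Corollary 3.* If $L/A$ is bounded, then $\theta_{\kappa_1}\ge c$, and Theorem 1(a) with $t=1$ gives (1) with $q=p-1$. Conversely, apply (1) to the function $w$ of Theorem 2 with $\rho=r/2$. This gives $c\le\theta_{\kappa_2}(r)\le CN(r)^{-p}$, so $L/A$ is bounded. ∎
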